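\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cl}{\mathcal}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\title{The Sample Complexity of Robust $1$-Bit Compressive Sensing\\ with Arbitrary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-bit compressive sensing acquires a $K$-sparse unit vector in $\R^N$ through the signs of $M$ linear measurements. For uniform recovery to accuracy $\epsilon$, the known lower bound on $M/K$ is the \emph{sum} of $1/\epsilon$ and $\log(N/K)$, whereas the guarantees for random matrices require at least their \emph{product}. We show that the product is the correct answer when the decoder must withstand sign errors. If an arbitrary real matrix permits accuracy $\epsilon$ in spite of $\beta\epsilon M$ wrong bits, for any fixed $\beta>0$, then
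$$M\ \ge\ K\log(eN/K)\,\epsilon^{-1+o(1)},$$
provided $K$ exceeds a threshold of order $\epsilon^{-o(1)}$. This remains true when the decoder is \emph{told the support} of the signal, and for small $\beta$ it is matched by a construction with $O(K\log(eN/K)/\epsilon)$ rows. Tolerating only $o(K)$ wrong bits already rules out the additive rate. Without sign errors, we determine the optimal error $\Theta(K\log(eN/K)/M)$ among designs that work in every sparsity basis. The main proof drives a sparse vector away from the measurement hyperplanes by a multiscale random walk.
\end{abstract}

\section{Introduction}

Compressive sensing (CS) recovers a $K$-sparse vector in $\R^N$ from about $K\log(N/K)$ linear measurements~\cite{CRT,Donoho}. A digital system must also quantize these measurements, and the cheapest quantizer is a comparator. This leads to the $1$-bit model of Boufounos and Baraniuk~\cite{BB},
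$$A(x):=\sign(\Phi x)\in\{-1,1\}^M,\qquad x\in\Sigma_K^*:=\{x\in\R^N:\|x\|_2=1,\ \|x\|_0\le K\},$$
where $\Phi\in\R^{M\times N}$ has rows $a_1,\dots,a_M$. Each row defines a hyperplane, and two signals differ in a bit when that hyperplane separates them.

Jacques, Laska, Boufounos and Baraniuk~\cite{JLBB} initiated the study of the limits of this model. They proved that the worst-case error of any matrix is at least of order $K/M$ for large $M$, and that Gaussian matrices achieve $O(\frac KM\log\frac{MN}K)$. They asked whether the gap can be closed, and they identified robustness to sign changes as the property that a practical sampler needs. Upper bounds have since become efficient and robust~\cite{OR,MM,MMrobust}. The best lower bound for arbitrary matrices, however, is still additive. Writing
$$L:=\log(eN/K),$$
it states that accuracy $\epsilon$ requires $M=\Omega(K/\epsilon+KL)$~\cite{ABK}. This leaves open an attractive possibility: a carefully designed matrix might spend some bits on locating the support, and then only $O(K/\epsilon)$ bits on the amplitudes.

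In this paper we show that no robust design can do so. Let $d_H$ denote the Hamming distance divided by $M$.

\begin{definition}
The matrix $\Phi$ is \textbf{$(\epsilon,\tau)$-reliable} if some decoder returns an estimate within Euclidean distance $\epsilon$ of $x$, for every $x\in\Sigma_K^*$ and every input $\bar y$ with $d_H(\bar y,A(x))\le\tau$. We denote by $M^*(\epsilon,\tau)$ the least number of rows of such a matrix.
\end{definition}

Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:minimax}) is that, for every small fixed $\beta>0$,
\begin{equation}\label{eq:headline}
M^*(\epsilon,\beta\epsilon)\ =\ K\log(eN/K)\,\epsilon^{-1+o(1)}\qquad(\epsilon\to0),
\end{equation}
uniformly over $\exp(\log^{3/4}(1/\epsilon))\le K\le N/2$. Nothing is assumed about the matrix. Its rows may be dependent or sparse, and its entries may have unbounded dynamic range. Moreover, the two signals that we confuse have the same support. Thus the logarithm is not merely the cost of finding the support. It is paid again in resolving the amplitudes, because one matrix has to serve all supports.

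We also treat noiseless measurements. There we prove the lower bound $\Omega(KL/M)$ on the error, with no loss, for matrices of bounded dynamic range and for designs that work in every orthonormal basis. A simple dependent design attains it. The noiseless problem for completely arbitrary matrices in a known basis is not settled here.

Section~\ref{sec:noiseless} contains the noiseless bound, the matching construction and a comparison with earlier work. Section~\ref{sec:robust} presents the main theorem and its two tools. Section~\ref{sec:disc} lists what remains open. The longer proofs are in the appendices. Throughout, $K\le N/2$, logarithms are natural, $\|\cdot\|$ is the Euclidean norm, and $c,C$ are positive absolute constants whose values may change.

\section{Noiseless Limits and a Matching Construction}\label{sec:noiseless}

\subsection{A lower bound for well-spread rows}

Both of our lower bounds obtain their dependence on $N$ from a standard count.

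\begin{lemma}\label{lem:count}
Let $N\ge3k$, and let $\cl U\subset\R^N$ consist of the vectors with exactly $k$ nonzero entries, each equal to $\pm k^{-1/2}$. Then $|\cl U|\ge(2N/k)^k$, and at most $(2N/k)^{3k/4}$ elements of $\cl U$ lie within distance $1/2$ of a given one.
\end{lemma}
\begin{proof}
We have $|\cl U|=2^k\binom Nk$. Elements within distance $1/2$ differ in at most $k/4$ coordinates, and $\sum_{l\le k/4}\binom Nl2^l\le(8eN/k)^{k/4}\le(2N/k)^{3k/4}$.
\end{proof}

Let $k=\lfloor K/3\rfloor$, let $\Omega$ be a uniformly random set of $k$ coordinates, and let $a_{i,\Omega}$ be the restriction of $a_i$ to $\Omega$. Define
$$\kappa_i:=\sqrt{\frac kN}\,\frac{\|a_i\|}{\|a_{i,\Omega}\|},\qquad \kappa(\Phi):=\frac1M\sum_{i=1}^M\E\,\kappa_i,$$
with $\kappa_i:=0$ if $a_{i,\Omega}=0$. Rows that are merely sparse are therefore not penalized. We prove the following in Appendix~\ref{app:noiseless}.

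\begin{theorem}\label{thm:noiseless}
Let $K\ge C$. For every $\Phi\in\R^{M\times N}$ there are $x,s\in\Sigma_K^*$ with
$$A(x)=A(s)\qquad\text{and}\qquad\|x-s\|\ \ge\ c\,\min\Big\{1,\ \frac{KL}{\kappa(\Phi)M}\Big\}.$$
If the nonzero magnitudes in each row are within a factor $\Delta$ of each other, then $\kappa(\Phi)\le2\Delta$. If $\Phi$ is arbitrary and $\Psi$ is a uniformly random orthogonal matrix, then $\E\,\kappa(\Phi\Psi)\le2$.
\end{theorem}

The guarantees of~\cite{JLBB} hold in any fixed orthonormal sparsity basis. Theorem~\ref{thm:noiseless} applies to every design with this property.

\begin{cor}\label{cor:universal}
Let $K\ge C$, and let $\Phi$ be a random matrix with any distribution. Suppose that for each fixed orthogonal $\Psi$, the matrix $\Phi\Psi$ is $(\epsilon,0)$-reliable with probability at least $1/2$. Then $\epsilon\ge c\min\{1,KL/M\}$.
\end{cor}
\begin{proof}
Take $\Psi$ uniformly random. Then $\kappa(\Phi\Psi)\le8$ with probability at least $3/4$, so some reliable matrix has $\kappa\le8$.
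\end{proof}

\subsection{Achievable performance via quantized phases}

Draw independent standard Gaussian vectors $g_1,g_1',\dots,g_{m_0},g'_{m_0}\in\R^N$. For an integer $q\ge1$, let $\Phi$ have the $M=m_0q$ rows
\begin{equation}\label{eq:pencil}
\cos(\pi l/q)\,g_j+\sin(\pi l/q)\,g_j',\qquad 1\le j\le m_0,\quad 0\le l<q.
\end{equation}
The $q$ signs with a given $j$ quantize the phase of the point $(\scp{g_j}x,\scp{g'_j}x)$. Let $d_S(x,s)=\frac1\pi\arccos\scp xs$. The next result is proved in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
If $m_0\ge CKL$, then with probability at least $1-e^{-cm_0}$ the matrix~\eqref{eq:pencil} satisfies
$$d_H(A(x),A(s))\ \ge\ c\,\big(d_S(x,s)-3/q\big)\qquad\text{for all }x,s\in\Sigma_K^*.$$
\end{theorem}

A decoder that minimizes the Hamming distance over $\Sigma_K^*$ therefore has error at most $3\pi/q+C\tau$. Taking $q=\lceil20/\epsilon\rceil$, we find an absolute constant $\beta_0\in(0,1)$ such that
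\begin{equation}\label{eq:upper}
M^*(\epsilon,\beta_0\epsilon)\ \le\ CKL/\epsilon\qquad(0<\epsilon\le1).
\end{equation}
The distribution of~\eqref{eq:pencil} is rotation invariant. Hence, for $M\ge CKL$, the optimal noiseless error in the class of Corollary~\ref{cor:universal} is $\Theta(KL/M)$.

\subsection{Related work}

The additive lower bound is due to Acharya, Bhattacharyya and Kamath~\cite{ABK}, building on~\cite{JLBB}. Stronger bounds are known for support recovery~\cite{ABK,MMP}. They do not transfer to Euclidean error, because the entries to be located may be arbitrarily small. Schemes that first find the support and then estimate the amplitudes are developed in~\cite{Gopi,ABK,Flodin}.

For Gaussian matrices, Matsumoto and Mazumdar~\cite{MM,MMrobust} show that normalized binary iterative hard thresholding attains error $\tilde O(\epsilon+\tau)$ from $\tilde O(K/\epsilon)$ measurements. The factor hidden in their measurement count includes $\log(N/K)$. Chen, Mazumdar and Yuan~\cite{CMY} prove lower bounds for approximately sparse signals and independent sub-Gaussian rows, by choosing a perturbation orthogonal to the normals of the hyperplanes near a base point. Theorem~\ref{thm:noiseless} follows the same geometric plan, with the entropy method of discrepancy theory~\cite{Beck,Spencer} in place of linear algebra.

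The design~\eqref{eq:pencil} is a sign-measurement form of quantized phase embeddings~\cite{Bphase}. The stability of Gaussian phase measurements is known from phase-only CS~\cite{JF,CNS}. We include a short proof of Theorem~\ref{thm:upper} to keep the comparison self-contained.

The main proof uses an energy increment, as in weak regularity lemmas~\cite{FK}, and Maurey's empirical method~\cite{Pisier}. Its use of a convex potential to escape from hyperplanes is inspired by Bang's solution of the plank problem~\cite{Bang}.

\section{Robust Reconstruction with Arbitrary Matrices}\label{sec:robust}

\subsection{The lower bound}

We now remove all assumptions on $\Phi$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_0\ge1$ with the following property. Let $0<\epsilon\le1/C_0$ and $0<\beta\le1$, let $J\ge1$ be an integer, and set
$$\Lambda:=\epsilon^{-C_0/J}\Big(\frac{\log^J(1/\epsilon)}{\beta}\Big)^{C_0J}.$$
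Suppose that
$$K\ge\Lambda\qquad\text{and}\qquad M\ \le\ \frac{K\log(eN/K)}{\Lambda\,\epsilon}.$$
Then for every $\Phi\in\R^{M\times N}$ there are $x,s\in\Sigma_K^*$ with the same support such that
$$\|x-s\|\ge\epsilon\qquad\text{and}\qquad d_H(A(x),A(s))\le\beta\epsilon.$$
\end{theorem}

The proof is in Appendix~\ref{app:main}. Note that $\Lambda$ does not depend on $N$ or $K$. If $\beta=\epsilon^{o(1)}$, then letting $J$ grow slowly gives $\Lambda=\epsilon^{-o(1)}$.

\begin{cor}\label{cor:minimax}
Fix $0<\beta\le\beta_0$ and put $\Lambda_\epsilon=\exp(\log^{3/4}(1/\epsilon))$. If $\epsilon$ is sufficiently small in terms of $\beta$, and $\Lambda_\epsilon\le K\le N/2$, then
$$\frac{KL}{\Lambda_\epsilon\,\epsilon}\ \le\ M^*(\epsilon,\beta\epsilon)\ \le\ \frac{CKL}{\epsilon}.$$
The lower bound holds even if the decoder is given the support of the signal.
\end{cor}
\begin{proof}
The upper bound is~\eqref{eq:upper}. For the lower bound, apply Theorem~\ref{thm:main} with parameters $3\epsilon$, $\beta/3$ and $J=\lceil\log^{1/3}(1/\epsilon)\rceil$. Then $3\Lambda\le\Lambda_\epsilon$ for small $\epsilon$. The word $A(s)$ is an admissible input for both $x$ and $s$, and no estimate is within $\epsilon$ of both.
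\end{proof}

In words, reaching an error proportional to the fraction of corrupted bits requires the two costs to multiply, however large the constant of proportionality. Far less robustness suffices to exclude the additive rate.

\begin{cor}\label{cor:few}
For every $a>0$ there is $\eta>0$ such that the following holds for all sufficiently small $\epsilon$. If $\epsilon^{-a}\le L\le K$, then every matrix that permits accuracy $\epsilon$ in spite of $KL^{-\eta}$ wrong bits has $M>KL^\eta/\epsilon$.
\end{cor}
\begin{proof}
Let $J=\lceil4C_0/a\rceil$ and $\eta=1/(8C_0J)$. Apply Theorem~\ref{thm:main} with $3\epsilon$ and $\beta=L^{-2\eta}/3$. For small $\epsilon$ we have $3\Lambda\le L^{3/4}$. Thus the theorem applies whenever $M\le KL^\eta/\epsilon$, and its two signals differ in at most $3\beta\epsilon M\le KL^{-\eta}$ bits.
\end{proof}

For example, when $\epsilon=1/L$ the additive bound has order $KL$. A vanishing number of errors per nonzero entry then forces $KL^{1+\eta}$ measurements.

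\subsection{Moving away from the hyperplanes}\label{sec:tools}

The proof of Theorem~\ref{thm:noiseless} compares small perturbations on many different supports. An arbitrary matrix can tell these apart by amplifying a few coordinates in each row. To prove Theorem~\ref{thm:main}, we instead seek a short segment $z\pm\delta w$ whose direction $w$ is already present in $z$ with a large coefficient.

A hyperplane is unlikely to cross this segment if it is far from $z$, or if its normal is nearly orthogonal to $w$. Only about $\delta M$ hyperplanes are close to a typical $z$. Their approximate values partition a dictionary $\cl V$ of sparse vectors into few cells, and a difference of two elements of one cell would be a good direction. The difficulty is that $w$ must be chosen before $z$. We therefore fix a partition in advance and choose $w$ from it. We then move $z$ in $J$ stages of decreasing scale, so that no small partition reveals much more about the rows that remain nearby.

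Fix $0<\delta\le e^{-2}$, $0<\theta<1$ and an integer $J\ge1$, and set
\begin{equation}\label{eq:params}
T=\log\tfrac1\delta,\quad \alpha=1-\tfrac1T,\quad \lambda=\delta^{-1/J},\quad n=\lceil\lambda^2/\theta^2\rceil,\quad m=n^3,\quad n_0=n^{13}.
\end{equation}
Proximity at scale $r$ is measured by the weight
$$p_r(t):=(|t|+r)^{-\alpha}.$$
This choice of $\alpha$ makes $|t|^{-\alpha}$ locally integrable while keeping $\delta^\alpha=e\delta$.

Let $\cl V$ be a finite set of unit vectors with the uniform probability measure. Let $I\subset\{1,\dots,M\}$, and let $X_i:\cl V\to\R$ satisfy $\E X_i^2\le1$ for $i\in I$. For $\nu,h\in\R^I$ write $\nu[h]:=\frac1M\sum_{i\in I}\nu_ih_i$. For partitions $\cl P,\cl R$ of $\cl V$, let $|\cl R|$ be the number of cells and $\cl P\vee\cl R$ the common refinement. Define
$$\Delta_i(\cl R|\cl P):=\E[X_i\,|\,\cl P\vee\cl R]-\E[X_i\,|\,\cl P],\qquad \psi_i(\cl R|\cl P):=\E\Delta_i^2,\qquad d_i(\cl R|\cl P):=\E|\Delta_i|.$$
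Both $\psi_i$ and $d_i$ lie in $[0,1]$. They measure what $\cl R$ reveals about $X_i$ beyond $\cl P$.

\begin{lemma}\label{lem:refine}
Given weights $\nu\ge0$, a partition $\cl P$, and $b,\gamma>0$, there is a partition $\cl S$ with $\log|\cl S|\le b\,\nu[1]/\gamma$ such that
$$\nu[\psi(\cl R|\cl P\vee\cl S)]\le\gamma\qquad\text{whenever }\log|\cl R|\le b.$$
\end{lemma}
\begin{proof}
Start with the trivial $\cl S$, and replace it by $\cl S\vee\cl R$ as long as some $\cl R$ violates the conclusion. By orthogonality, each step increases $\frac1M\sum_i\nu_i\,\E\big(\E[X_i|\cl P\vee\cl S]^2\big)$ by more than $\gamma$. This quantity stays in $[0,\nu[1]]$.
\end{proof}

We call the rows $(a_i)_{i\in I}$ \emph{calibrated} with respect to the functions $X_i$ and a centered Gaussian vector $G\in\R^N$ if $\E\|G\|^2\le6$ and, for all $i\in I$,
\begin{equation}\label{eq:calibrated}
\scp{a_i}G\sim\cl N(0,1),\qquad \E X_i^2\le1,\qquad \P_{v\in\cl V}\big(X_i(v)\ne\scp{a_i}v\big)\le1/n_0.
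\end{equation}
The following lemma, proved in Appendix~\ref{app:step}, is the core of the argument.

\begin{lemma}\label{lem:step}
Assume that the rows are calibrated. Fix $z\in\R^N$, $r,b>0$ and a partition $\cl P$. Put $R=\lambda r$, $\nu_i=p_R(\scp{a_i}z)$ and $\mu=1+\nu[1]$. Suppose that
\begin{equation}\label{eq:light}
\nu[\psi(\cl R|\cl P)]\le\theta^3\mu\qquad\text{whenever }\log|\cl R|\le b.
\end{equation}
Then there is a random vector $z'$ such that the weights $\nu'_i=p_r(\scp{a_i}{z'})$ satisfy
\begin{align}
\E\,\nu'[h]&\le400T\,(\nu[h]+\theta\mu)\qquad\text{for every fixed }h\in[0,1]^I,\label{eq:stepa}\\
\E\max_{\log|\cl R|\le b}\nu'[d(\cl R|\cl P)]&\le400T\,\theta\mu.\label{eq:stepb}
\end{align}
The difference $z'-z$ is a linear combination of copies of $G$ and of at most $2nm$ elements of $\cl V$, and $\E\|z'-z\|\le7nr$.
\end{lemma}

Passing from scale $R$ to scale $r$ without moving could multiply the weights by nearly $\lambda$. The lemma replaces this factor by $O(T)$, at the price of a larger support.

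\section{Discussion}\label{sec:disc}

We have determined the sample complexity of robust $1$-bit CS, over all real matrices and all decoders, up to a factor $\epsilon^{-o(1)}$ that is independent of the dimension. Knowledge of the support does not reduce it. For noiseless designs that work in every basis, the gap in~\cite{JLBB} closes up to absolute constants.

Two limitations remain. First, Theorem~\ref{thm:main} improves on $K/\epsilon$ only when $L>\Lambda$. This covers every accuracy of the form $\epsilon=L^{-O(1)}$, but not the limit $\epsilon\to0$ with $N/K$ fixed. We do not know whether $\Lambda$ can be replaced by a constant. Second, the two signals in Theorem~\ref{thm:main} have close measurements rather than identical ones. Whether a noiseless design in a known basis can beat $KL/\epsilon$ for large $K$ is open. By Theorem~\ref{thm:noiseless}, such a design would need unbounded dynamic range. By Corollary~\ref{cor:few}, one that attained the additive rate could be defeated by $o(K)$ wrong bits.

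\appendix

\section{Theorem~\ref{thm:noiseless}: Perturbations That Change No Sign}\label{app:noiseless}

Let $u$ have independent $\cl N(0,1/k)$ entries on $\Omega$ and zeros elsewhere. Let $v$ be independent and uniform on the set $\cl U$ of Lemma~\ref{lem:count}, so that $\E\scp{a_i}v^2=\|a_i\|^2/N$. Fix $0<\delta\le1$. For each row with $a_{i,\Omega}\neq0$, define
$$Y_i(v)=\frac{2\delta\scp{a_i}v}{|\scp{a_i}u|},\qquad q_i(v)=\lfloor Y_i(v)+\tfrac12\rfloor.$$
Since $|q_i|\le4Y_i^2$, we have $\E_v|q_i|\le(4\delta\kappa_i/g)^2$, where $g=\sqrt k\scp{a_i}u/\|a_{i,\Omega}\|$ is standard normal given $\Omega$.

An integer random variable with mean absolute value at most $t$ has entropy at most
$$f(t):=t\log(1+1/t)+\log(1+2t).$$
This is Gibbs' inequality for the distribution $j\mapsto(t/(1+t))^{|j|}/(1+2t)$. Consequently, given $\Omega$, the entropy of $q_i(v)$ has average over $u$ at most
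$$4\delta\kappa_i\int_0^\infty f(t^{-2})\,dt=C\delta\kappa_i.$$
By subadditivity of entropy and Markov's inequality, we can fix $\Omega$ and $u$ such that $\frac12\le\|u\|\le2$ and the vector $(q_i(v))_i$ has entropy at most $C\delta\kappa(\Phi)M$. Choose $\delta=\min\{1,cKL/(\kappa(\Phi)M)\}$, so that this entropy is at most $\frac k8\log(2N/k)$. Then some level set $\cl F\subset\cl U$ of $(q_i)_i$ has at least $(2N/k)^{7k/8}$ elements.

Fix $v_0\in\cl F$, and suppose that all of $\cl F$ lies within distance $1/8$ of the line $v_0+\R u$. Slabs of width $1/4$ orthogonal to $u$ then split $\cl F$ into eight sets of diameter less than $1/2$. Lemma~\ref{lem:count} gives $|\cl F|\le8(2N/k)^{3k/4}$, which is false for $k\ge10$. Hence some $w=v-v_0$ with $v\in\cl F$ is at distance more than $1/8$ from $\R u$.

Consider the $K$-sparse vectors $u+\delta w$ and $u+2\delta w$. If $a_{i,\Omega}\ne0$, then $2\delta|\scp{a_i}w|<|\scp{a_i}u|$, so both measurements have the sign of $\scp{a_i}u$. If $a_{i,\Omega}=0$, both have the sign of $\scp{a_i}w$. The two vectors have norm at most $6$ and span a parallelogram of area at least $\delta/16$. After normalization they are at least $\delta/576$ apart.

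It remains to bound $\kappa$. Let a row have $s\geq1$ nonzero entries with magnitudes within a factor $\Delta$, and let $Z$ of them fall in $\Omega$. Vandermonde's identity gives $\E\frac1{Z+1}\le\frac{N+1}{(k+1)(s+1)}\le\frac N{ks}$. Since $\kappa_i^2\le\Delta^2\frac{ks}N\cdot\frac2{Z+1}$, we obtain $\E\kappa_i^2\le2\Delta^2$. For a nonzero row of $\Phi\Psi$, the ratio $\|a_{i,\Omega}\|^2/\|a_i\|^2$ has the $\mathrm{Beta}(\frac k2,\frac{N-k}2)$ distribution. Thus $\E\kappa_i^2=\frac kN\cdot\frac{N-2}{k-2}\le2$. \qed

\section{Theorem~\ref{thm:upper}: Separation by Quantized Phases}\label{app:upper}

Given orthonormal $2K$-sparse vectors $e,f$, call the index $j$ \emph{good} if every entry of
$$H_j=\begin{pmatrix}\scp{g_j}e&\scp{g_j}f\\ \scp{g'_j}e&\scp{g'_j}f\end{pmatrix}$$
is within $1/4$ of the corresponding entry of the identity. This event has a fixed probability $p>0$, and it is an intersection of eight affine halfspaces with $2K$-sparse normals. By the Sauer--Shelah lemma, the number of traces of these events on $2m_0$ points satisfies
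$$\Pi(2m_0)\le\Big[\binom N{2K}\Big(\frac{2em_0}{2K+1}\Big)^{2K+1}\Big]^8.$$
The Vapnik--Chervonenkis inequality~\cite{VC} states that, for $m_0t^2\ge2$, all empirical frequencies are within $t$ of their probabilities except with probability $4\Pi(2m_0)e^{-m_0t^2/8}$. Take $t=p/2$ and $m_0\ge CKL$. With the claimed probability, every pair $e,f$ has at least $pm_0/2$ good indices.

Any $x,s\in\Sigma_K^*$ lie in the span of such a pair. For a good index, the singular values of $H_j$ lie in $[\frac12,\frac32]$, so $H_j$ shrinks angles by a factor of at most $3$. The images of $x$ and $s$ thus form an angle of at least $\pi d_S(x,s)/3$. At least $q\,d_S(x,s)/3-1$ of the $q$ equally spaced lines separate them strictly. Summing over the good indices proves the theorem. \qed

\section{Lemma~\ref{lem:step}: Passing to a Finer Scale}\label{app:step}

\paragraph{Properties of the weights.}
Since $|t|+r\le(|t+u|+r)(1+|u|/r)$ and $\alpha\le1$,
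\begin{equation}\label{eq:w1}
p_r(t+u)\le(1+|u|/r)\,p_r(t),\qquad p_r(t)\le\lambda\,p_R(t).
\end{equation}
Moreover, every interval $U\ni t$ of length $\ell\ge R$ satisfies
\begin{equation}\label{eq:w2}
\int_Up_r(x)\,dx\ \le\ \int_U|x|^{-\alpha}dx\ \le\ 6T\ell\,p_R(t).
\end{equation}
Indeed, if $\ell\le(|t|+R)/3$, then $|x|\ge|t|+R-2\ell\ge(|t|+R)/3$ on $U$. Otherwise the integral is at most $2T\ell^{1-\alpha}\le6T\ell\,p_R(t)$.

Let $F''=p_r$, and put $B(t,u)=F(t+u)-F(t)-F'(t)u$. Let $\phi$ be the even convex function with $\phi(0)=0$ and $\phi''=\mathbf 1_{[-1,1]}$. Then
\begin{equation}\label{eq:bregman}
\tfrac12r^2\,p_r(t)\,\phi(u/r)\ \le\ B(t,u)\ \le\ 6T\,p_R(t)\,(u^2+R^2).
\end{equation}
The lower bound holds because $F''\ge p_r(t)/2$ on $[t-r,t+r]$. For the upper bound, note that $B(t,u)\le|u|\int_Up_r$ for an interval $U$ of length $\max\{|u|,R\}$ containing $t$ and $t+u$, and use~\eqref{eq:w2}.

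\paragraph{An ideal walk.}
We first define a martingale in $\R^I$, without regard to sparsity. Set $\zeta_i^0=\scp{a_i}z$. For $0\le s<n$, choose $\cl R_s$ to maximize $\sum_ip_r(\zeta_i^s)\,d_i(\cl R|\cl P)$ over the finitely many partitions with $\log|\cl R|\le b$. Then draw a fresh uniform $v_s\in\cl V$ and a fresh copy $G_s$ of $G$, and set
$$\zeta_i^{s+1}=\zeta_i^s+r\big(\Delta_i(\cl R_s|\cl P)(v_s)+\theta\scp{a_i}{G_s}\big).$$
Let $S$ be independent and uniform on $\{0,\dots,n-1\}$, and put $\bar\psi_i=\E\,\psi_i(\cl R_S|\cl P)$. By~\eqref{eq:light}, $\nu[\bar\psi]\le\theta^3\mu$.

The martingale property gives two expressions for $\E F(\zeta_i^n)-F(\zeta_i^0)$:
\begin{equation}\label{eq:two}
\sum_{s<n}\E\,B(\zeta_i^s,\zeta_i^{s+1}-\zeta_i^s)\ =\ \E\,B(\zeta_i^0,\zeta_i^n-\zeta_i^0).
\end{equation}
We have $\E(\zeta_i^n-\zeta_i^0)^2=nr^2(\bar\psi_i+\theta^2)$ and $R^2\le nr^2\theta^2$. By~\eqref{eq:bregman}, the right side of~\eqref{eq:two} is at most $6Tnr^2\nu_i(\bar\psi_i+2\theta^2)$.

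For the left side, condition on the past. The two parts of an increment are independent and centered. Jensen's inequality, with $g$ standard normal, gives
$$\E\,\phi(\Delta_i+\theta g)\ \ge\ \max\{\phi(d_i),\phi(\theta\,\E|g|)\}\ =\ \max\Big\{\frac{d_i^2}2,\frac{\theta^2}\pi\Big\}\ \ge\ \frac\theta\pi\max\{d_i,\theta\}.$$
Combining this with the lower bound in~\eqref{eq:bregman}, we obtain
$$\E\Big[p_r(\zeta_i^S)\max\{d_i(\cl R_S|\cl P),\theta\}\Big]\ \le\ 76T\,\nu_i\,(\theta+\bar\psi_i/\theta).$$
Write $\hat\nu_i=p_r(\zeta_i^S)$. The second term of the maximum yields the first inequality below. The first term, together with the choice of $\cl R_S$, yields the second:
\begin{equation}\label{eq:ideal}
\E\,\hat\nu[h]\le76T(\nu[h]+\theta\mu),\qquad \E\max_{\log|\cl R|\le b}\hat\nu[d(\cl R|\cl P)]\le152T\theta\mu.
\end{equation}

\paragraph{A sparse realization.}
Given the walk and $S$, make the following independent draws for $s<S$ and $1\le l\le m$. Let $u_{sl}$ be uniform in the cell of $\cl P\vee\cl R_s$ containing $v_s$. Let $u'_{sl}$ be uniform in the cell of $\cl P$ containing $v_s$. Let $t_{sl}$ and $t'_{sl}$ be uniform on $[0,2]$. Define
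$$z'=z+r\sum_{s<S}\Big(\theta G_s+\frac1m\sum_{l=1}^m(t_{sl}u_{sl}-t'_{sl}u'_{sl})\Big).$$
This vector has the required form, and $\E\|z'-z\|\le r(\sqrt{6n}+4n)\le7nr$. Since $v_s$ is uniform and independent of $\cl R_s$ and $S$, each sample $u_{sl}$ or $u'_{sl}$ is marginally uniform on $\cl V$.

We claim that
\begin{equation}\label{eq:round}
\nu'_i\le2\hat\nu_i+e_i,\qquad\text{where }e_i\ge0\text{ and }\E e_i\le50T\theta\nu_i.
\end{equation}
Together with~\eqref{eq:ideal}, this proves~\eqref{eq:stepa} and~\eqref{eq:stepb}.

Fix $i$. Let $\tilde\zeta_i$ be obtained from $\scp{a_i}{z'}$ by replacing $\scp{a_i}u$ with $X_i(u)$ for every sample $u$. Let $\cl E_i$ be the event that $X_i(u)\ne\scp{a_i}u$ for some sample. Outside $\cl E_i$, and when $|\tilde\zeta_i-\zeta_i^S|\le r$, we have $\nu_i'\le2\hat\nu_i$ by~\eqref{eq:w1}. We bound the two exceptional contributions separately.

Given the walk and $S$, the mean of $\tilde\zeta_i$ is $\zeta_i^S$. Summing variances gives
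$$\E(\tilde\zeta_i-\zeta_i^S)^2\le3nr^2/m,\qquad \E(\tilde\zeta_i-\zeta_i^0)^2\le5nr^2.$$
Also $p_r(\tilde\zeta_i)\le\lambda\nu_i(1+|\tilde\zeta_i-\zeta_i^0|/r)$ by~\eqref{eq:w1}. The Cauchy--Schwarz and Chebyshev inequalities give
$$\E\big[p_r(\tilde\zeta_i)\,;\,|\tilde\zeta_i-\zeta_i^S|>r\big]\ \le\ 4\sqrt n\,\lambda\nu_i\sqrt{3n/m}\ \le\ 7\theta\nu_i.$$

Next, $\P(\cl E_i)\le2nm/n_0=2n^{-9}$ by~\eqref{eq:calibrated}, and $\cl E_i$ does not depend on the coefficients $t_{sl},t'_{sl}$. Condition on everything except these coefficients. Let $H$ be the largest value of $|\scp{a_i}u|$ among the samples. Let $Y=\theta|\sum_{s<S}\scp{a_i}{G_s}|$, so that $\E Y^2\le n$. Then
$$|\scp{a_i}{z'-z}|\le r(4nH+Y).$$
If $H\le1$, then $\nu_i'\le\lambda(1+4n+Y)\nu_i$ by~\eqref{eq:w1}. If $H>1$, the coefficient of the largest sample ensures that $\scp{a_i}{z'}$ has density at most $m/(2rH)$. We can then apply~\eqref{eq:w2} to the interval of length $2r(4nH+Y)\ge R$ centered at $\zeta_i^0$. In both cases the conditional mean of $\nu_i'$ is at most $6Tm(4n+Y)\nu_i$. By Cauchy--Schwarz,
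$$\E[\nu_i'\,;\,\cl E_i]\ \le\ 30Tmn\sqrt{2n^{-9}}\,\nu_i\ \le\ 43T\theta\nu_i.$$
This establishes~\eqref{eq:round}. \qed

\section{Theorem~\ref{thm:main}: A Segment Crossed by Few Hyperplanes}\label{app:main}

We use the parameters~\eqref{eq:params} with
$$\delta=2\cdot10^4\,\epsilon,\qquad Q=1000T,\qquad \sqrt\theta=\frac{c_1\beta}{J^2Q^{J+1}},$$
where $c_1$ is a small absolute constant fixed at the end. Define also
\begin{gather*}
r_j=\frac{\lambda^{-j}}{Jn}\quad(0\le j\le J),\qquad b_j=54\,\delta M\,\theta^{-2-3(J-1-j)}\log n\quad(0\le j<J),\\
n_1=\Big\lceil8n_0\log\frac1{\theta\delta}\Big\rceil,\qquad n_2=n_1+2+2Jnm,\qquad k=\Big\lfloor\frac{K-1}{n_2}\Big\rfloor.
\end{gather*}
We have $1/\theta\le(\log^J(1/\epsilon)/\beta)^C$ and $n\le2\epsilon^{-2/J}\theta^{-2}$. If $C_0$ is large enough, the hypotheses of the theorem therefore imply $\delta\le e^{-2}$ and
\begin{equation}\label{eq:budget}
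K\ge40n_2,\qquad \frac{b_0}{\theta^3r_0}=54\,\delta M\,Jn\,\theta^{-3J-2}\log n\ \le\ \frac{KL}{16n_2}.
\end{equation}

By Lemma~\ref{lem:count} and greedy selection, there is a $1/2$-separated set $\cl V$ of $k$-sparse unit vectors, supported on the first $N-1$ coordinates, with
$$\log|\cl V|\ \ge\ \frac k4\log\frac{2(N-1)}k\ \ge\ \frac{KL}{8n_2}\ \ge\ 5.$$
Our signals will be combinations of the last coordinate vector $\mathbf e_N$ and at most $n_2$ elements of $\cl V$. They are therefore $K$-sparse.

\paragraph{Truncating the rows.}
Write $\xi_i(v)=\scp{a_i}v$ for $v\in\cl V$. If $\P(\xi_i\ne0)\le1/n_0$, put $\bar\sigma_i=0$. Otherwise, by continuity, choose $\bar\sigma_i>0$ such that
\begin{equation}\label{eq:sigma}
\E\min\{\xi_i^2/\bar\sigma_i^2,\ n_0\}=1.
\end{equation}
In either case, $\tilde\xi_i:=\xi_i\mathbf 1\{|\xi_i|\le\sqrt{n_0}\,\bar\sigma_i\}$ satisfies $\E\tilde\xi_i^2\le\bar\sigma_i^2$ and $\P(\tilde\xi_i\ne\xi_i)\le1/n_0$.

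\paragraph{Choosing the direction.}
Apply Lemma~\ref{lem:refine} to the $M$ functions $\tilde\xi_i/\bar\sigma_i$ (with $0/0=0$), using unit weights, the trivial partition, $b=b_0$ and $\gamma=\theta^3r_0$. Call the result $\cl P_0$. By~\eqref{eq:budget}, $|\cl P_0|\le|\cl V|^{1/2}\le|\cl V|/10$.

Draw $v$ uniformly from $\cl V$, draw $v'$ uniformly from its cell in $\cl P_0$, and set $w=v-v'$. Then $\P(w=0)=|\cl P_0|/|\cl V|\le1/10$, and otherwise $\frac12\le\|w\|\le2$. Define
$$\tilde\rho_i=\E\big|\tilde\xi_i-\E[\tilde\xi_i|\cl P_0]\big|,\qquad h_i^0=\mathbf 1\big\{|\scp{a_i}w|>\tilde\rho_i/\sqrt\theta\big\}.$$
Since $\E|\tilde\xi_i(v)-\tilde\xi_i(v')|\le2\tilde\rho_i$, Markov's inequality gives
\begin{equation}\label{eq:h0}
\E h_i^0\le2\sqrt\theta+2/n_0\le4\sqrt\theta.
\end{equation}

\paragraph{Calibrating the rows.}
Draw independent uniform $u_1,\dots,u_{n_1}\in\cl V$. Given these vectors and $w$, define the Gaussian vector
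$$G=g_0w+\sqrt{2/n_1}\,\sum_{l=1}^{n_1}g_lu_l,$$
with independent standard normal scalars $g_l$. Then $\E\|G\|^2\le6$. Let $\sigma_i$ be the conditional standard deviation of $\scp{a_i}G$. Chernoff's bound for the variables in~\eqref{eq:sigma}, which lie in $[0,n_0]$, shows that
\begin{equation}\label{eq:discard}
\P(\sigma_i<\bar\sigma_i)\le e^{-n_1/(8n_0)}\le\theta\delta.
\end{equation}
Let $I=\{i:\sigma_i\ge\bar\sigma_i,\ \sigma_i>0\}$. For $i\in I$, replace $a_i$ by $a_i/\sigma_i$, which changes no sign, and put $X_i=\tilde\xi_i/\sigma_i$. These rows are calibrated, and $|X_i|\le\sqrt{n_0}$. They also satisfy $|\scp{a_i}w|\le1$. Hence
\begin{equation}\label{eq:wbound}
|\scp{a_i}w|\le h_i^0+\rho_i/\sqrt\theta,\qquad\text{where }\rho_i:=\E\big|X_i-\E[X_i|\cl P_0]\big|.
\end{equation}
The expectation defining $\rho_i$ is over $\cl V$ only.

\paragraph{Moving the center.}
We construct vectors $z_0,\dots,z_J$, writing $\nu_i^j=p_{r_j}(\scp{a_i}{z_j})$ and $\mu_j=1+\nu^j[1]$. Start with $z_0=\mathbf e_N+G$. Conditionally on $w$ and the $u_l$,
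\begin{equation}\label{eq:start}
\E\nu_i^0\le\sup_t\E|t+g_0|^{-\alpha}\le1+2T/\sqrt{2\pi}\le2T.
\end{equation}
Furthermore, $\nu_i^0\le1/r_0$, and $X_i$ is $\tilde\xi_i/\bar\sigma_i$ times a factor in $[0,1]$. The choice of $\cl P_0$ thus gives~\eqref{eq:light} for $\nu^0$, $\cl P_0$ and $b_0$.

For $j=1,\dots,J$, obtain $z_j$ by applying Lemma~\ref{lem:step} to $z_{j-1}$, $r_j$, $b_{j-1}$ and $\cl P_{j-1}$, conditionally on the past. Then set $\cl P_j=\cl P_{j-1}\vee\cl S_j$, with $\cl S_j$ chosen as follows.
\begin{enumerate}
\item[(i)] If $j<J$, use Lemma~\ref{lem:refine} with weights $\nu^j$, partition $\cl P_{j-1}$, $b=b_j$ and $\gamma=\theta^3\mu_j$. This supplies~\eqref{eq:light} for the next stage, and $\log|\cl S_j|\le b_j\theta^{-3}=b_{j-1}$.
\item[(ii)] If $j=J$, let $I_0=\{i\in I:|\scp{a_i}{z_J}|\le\delta/\theta\}$. On the event $\cl G=\{\mu_J\le1/\theta\}$, let $\cl S_J$ be generated by the functions $\lfloor X_i/\theta\rfloor$ for $i\in I_0$. Outside $\cl G$, let it be trivial.
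\end{enumerate}
In case (ii), $r_J\le\delta$ implies $\nu_i^J\ge(2\delta/\theta)^{-\alpha}\ge\theta/(6\delta)$ for $i\in I_0$. Thus $|I_0|\le6\delta M/\theta^2$ on $\cl G$. Each generating function takes at most $2\sqrt{n_0}/\theta+2\le n^9$ values, so again $\log|\cl S_J|\le b_{J-1}$.

\paragraph{Accumulating the errors.}
From~\eqref{eq:start} and~\eqref{eq:stepa} with $h=1$, we get $\E\mu_j\le Q^{j+1}$. If $h\in[0,1]^I$ is determined by the end of stage $j$, then iterating~\eqref{eq:stepa} gives
\begin{equation}\label{eq:iterate}
\E\,\nu^J[h]\le Q^{J-j}\,\E\,\nu^j[h]+(J-j)\,\theta Q^{J+1}.
\end{equation}
For $1\le j\le J$, put $h^j=d(\cl S_j|\cl P_{j-1})$. Since $\log|\cl S_j|\le b_{j-1}$, inequality~\eqref{eq:stepb} gives $\E\,\nu^j[h^j]\le\theta Q^{j+1}$. Also $\E\,\nu^0[h^0]\le Q\sqrt\theta$, by~\eqref{eq:h0} and~\eqref{eq:start}. Therefore~\eqref{eq:iterate} yields
\begin{equation}\label{eq:errors}
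\E\,\nu^J[h^0]\le2J\sqrt\theta\,Q^{J+1},\qquad \E\,\nu^J[h^j]\le J\theta\,Q^{J+1}\quad(1\le j\le J).
\end{equation}
On $\cl G$, every $i\in I_0$ satisfies $|X_i-\E[X_i|\cl P_J]|\le\theta$. Telescoping along $\cl P_0,\dots,\cl P_J$ gives $\rho_i\le\theta+\sum_{j=1}^Jh_i^j$. By~\eqref{eq:wbound},
\begin{equation}\label{eq:near}
|\scp{a_i}w|\ \le\ h_i^0+\sqrt\theta+\theta^{-1/2}\sum_{j=1}^Jh_i^j\qquad(i\in I_0,\text{ on }\cl G).
\end{equation}

\paragraph{Counting the crossings.}
Draw one more copy $G'$ of $G$, and set
$$z=z_J+\delta G',\qquad x_\pm=z\pm\delta w.$$
These vectors involve at most $n_2$ elements of $\cl V$. They agree off the support of $w$, and on that support their entries are almost surely nonzero. Hence they almost surely have the same support.

Fix $i\in I$ and put $t_i=\scp{a_i}{z_J}/\delta$. Row $i$ can separate $x_+$ from $x_-$ only if $|t_i+\scp{a_i}{G'}|\le|\scp{a_i}w|$. Since $|\scp{a_i}w|\le1$, the probability of this event over $G'$ is at most
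$$\frac{C|\scp{a_i}w|}{(1+|t_i|)^2}\ \le\ C\delta\,\nu_i^J\,\frac{|\scp{a_i}w|}{1+|t_i|}.$$
Here we used $(1+|t_i|)^{-1}\le(1+|t_i|)^{-\alpha}\le\delta^\alpha\nu_i^J$. The last fraction is at most $\theta$ for $i\notin I_0$, and on $\cl G$ it is bounded by~\eqref{eq:near} for $i\in I_0$. A row outside $I$ either has $\sigma_i=0$, and is then orthogonal to $w$, or is accounted for by~\eqref{eq:discard}. Using~\eqref{eq:errors}, we conclude that
$$\E\big[d_H(A(x_+),A(x_-))\,;\,\cl G\big]\ \le\ \theta\delta+C\delta J^2Q^{J+1}\sqrt\theta\ \le\ \beta\epsilon/10,$$
provided $c_1$ is small enough. For small $c_1$ we also have $\P(\cl G^c)\le\theta Q^{J+1}\le1/10$. Finally,
$$\E\|z-\mathbf e_N\|\le2\sqrt6+\sum_{j=1}^J7nr_j\le12.$$
By Markov's inequality, the following hold simultaneously with probability at least $6/10$:
$$d_H(A(x_+),A(x_-))\le\beta\epsilon,\qquad \|w\|\ge\tfrac12,\qquad \|x_\pm\|\le123.$$
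The last coordinate of $z$ is $1$ and that of $w$ is $0$. The parallelogram spanned by $x_+$ and $x_-$ therefore has area at least $2\delta\|w\|\ge\delta$, and the sine of their angle is at least $\delta/123^2\ge\epsilon$. The vectors $x=x_+/\|x_+\|$ and $s=x_-/\|x_-\|$ have all the required properties. \qed

\end{document}
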